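\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Q}{{\mathcal Q}}
\renewcommand{\S}{{\mathcal S}}

\begin{document}

\title{The optimal constant for product-free sets in $\Z/n\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B05, 11B75}

\begin{abstract}
Let $D(n)$ be the largest density of a subset of $\Z/n\Z$ containing no
solution to $xy=z$. Kurlberg, Lagarias and Pomerance found the minimal order
of $1-D(n)$ up to a constant factor, and left open the problem of the optimal
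constant. We solve this problem by showing that
$$
\liminf_{n\to\infty}\,(1-D(n))(\log\log n)^{1-\frac12\e\log2}\sqrt{\log\log\log n}
=\kappa\approx2.20148,
$$
where $\kappa$ is given explicitly in terms of Euler products.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in combinatorial number theory is how dense a set can be if it
avoids a given equation. For the equation $x+y=z$ in a finite abelian group the
density is at most $\frac12$, and the exact answer is known by work of Green and
Ruzsa \cite{GR}. The multiplicative problem for residues is quite different.
Call $\S\subset\Z/n\Z$ {\em product-free} if $xy\ne z$ for all $x,y,z\in\S$, and
let $D(n)$ be the largest value of $|\S|/n$ for such a set.

Pomerance and Schinzel \cite{PS} proved that $D(n)<\frac12$ outside a set of $n$
of very small upper density. On the other hand, Kurlberg, Lagarias and Pomerance
\cite{KLP1} showed that $D(n)$ can be arbitrarily close to $1$. Put
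$$
\delta=1-\tfrac12\e\log2,\qquad
\mathcal E(n)=\frac1{(\log\log n)^{\delta}\sqrt{\log\log\log n}}.
$$
In \cite{KLP2} the same authors proved that there are positive constants $c,C$
with $D(n)<1-c\,\mathcal E(n)$ for all $n\ge20$, and $D(n)>1-C\mathcal E(n)$ for
infinitely many $n$. They raised the problem of finding the optimal constants,
and remarked that their linear programming method was unlikely to give them.

In this paper we show that the two constants asymptotically agree, and we find
their common value. Throughout, let
$$
\alpha=\frac\e4,\qquad\beta=\frac\e2,\qquad a=-\log\alpha,\qquad b=\log\beta,
$$
so that $a+2b=1$. With $\gamma$ denoting Euler's constant, set
$$
W(z)=\frac1{|1-z|}\sqrt{\frac z{2\pi}},\qquad
G(z)=\e^{\gamma(z-1)}\,\frac{3\cdot2^{1-z}}{4-z}
\prod_{p\ge3}\Big(1-\frac1p\Big)^{z}\Big(1-\frac zp\Big)^{-1},
$$
and
$$
\kappa=\Big(\frac{W(\alpha)G(\alpha)}{2b}\Big)^{2b}
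\Big(\frac{W(\beta)G(\beta)}{a}\Big)^{a}\approx2.20148.
$$
Our principal result is the following upper bound.

\begin{theorem}\label{thm-upper}
As $n\to\infty$,
$$
D(n)\le1-\frac{\kappa+o(1)}{(\log\log n)^{1-\frac12\e\log2}\sqrt{\log\log\log n}}.
$$
\end{theorem}

The second result shows that $\kappa$ cannot be replaced by a larger number.

\begin{theorem}\label{thm-lower}
There is an infinite sequence of integers $n$ along which
$$
D(n)\ge1-\frac{\kappa+o(1)}{(\log\log n)^{1-\frac12\e\log2}\sqrt{\log\log\log n}}.
$$
\end{theorem}

The sets in \cite{KLP1,KLP2} consist of residues $x$ for which $\gcd(x,n)$ has
between $k$ and $2k$ prime factors. With the best choice of parameters they give
a constant of about $2.233$. Theorem~\ref{thm-lower} uses the same construction,
except that we count factors with $4$ in place of the prime $2$. That is, we use
the function
$$
\nu(2^jm)=\lfloor j/2\rfloor+\Omega(m)\qquad(m\text{ odd}).
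$$

Here is an outline of the proof of Theorem~\ref{thm-upper}. We separate the
primes up to a fixed bound $P$ from the larger ones, and average over the ways of
dividing the large prime factors of a number into two nearly equal parts.
Averages of this kind appear in Kleitman's work \cite{Kl} on families containing
no two disjoint sets and their union, and in the dual solution of \cite{KLP2}.
We then round the averages at random. This attaches to any product-free set two
{\em integer-valued} functions on the $P$-smooth numbers, which play the role of
$\nu$. The main step is an inequality for their max-convolution
(Theorem~\ref{thm-key}), which says that no pair of functions does better than
$(\nu,\nu)$. It is of Pr\'ekopa--Leindler type, and as with other such
inequalities \cite{BIKM,GMRSZ,Ma} we add one coordinate at a time, using the
usual duality with entropy (compare \cite{GRST}). However, it is false for
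real-valued functions, and the induction has to carry a stronger statement that
keeps track of integrality.

The primes $2,3,5,7$ require some numerical inequalities. We list all the
parameters, so that each inequality can be checked by evaluating a few logarithms.
We do not obtain a rate for the $o(1)$ terms, nor do we describe all nearly
extremal sets.

Theorem~\ref{thm-key} is proved in Sections \ref{sec2}--\ref{sec5}. We deduce
Theorem~\ref{thm-upper} in Section~\ref{sec6} and prove Theorem~\ref{thm-lower}
in Section~\ref{sec7}.\medskip

\paragraph{\bf Notation.} The letter $p$ denotes a prime. We write $\Omega(m)$
for the number of prime factors of $m$ with multiplicity, $\tau(m)$ for the number
of divisors, $\Nn_P$ for the set of positive integers with no prime factor above
$P$, and $\R=\{1,3,9,\dots\}$. For a probability vector $w$ and a positive vector
$v$ (of any sum), let $K(w\|v)=\sum_jw_j\log(w_j/v_j)$. For $s,t\in(0,1)$ we
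abbreviate $K((1-s,s)\|(1-t,t))$ to $K(s\|t)$. Decimals chosen as parameters are
exact; computed values in tables are rounded.

\section{Preliminaries: An Inequality for Max-Convolutions}\label{sec2}

By a {\em domain} we mean one of the sets $\{1\}$, $\R$, $\R\cup2\R$, or $\Nn_P$
with $P\ge3$. We give it the probability measure proportional to $1/m$, and write
$E$ for the mean. On $\R$ and on $\R\cup2\R$ we have $Ez^\nu=2/(3-z)$. On $\Nn_P$,
Mertens' theorem gives
\begin{equation}\label{eq-mertens}
Ez^\nu=\frac3{4-z}\prod_{3\le p\le P}\frac{1-1/p}{1-z/p}
=(G(z)+o(1))(\log P)^{z-1}
\end{equation}
as $P\to\infty$, uniformly for complex $z$ with $|z|\le2$.

In Sections \ref{sec2}--\ref{sec5}, the functions $f,f_1,f_2$ are bounded
integer-valued functions on a domain. We call $f$ {\em normalized} if $f(1)=0$. Put
$$
(f_1*f_2)(m)=\max_{m_1m_2=m}\big(f_1(m_1)+f_2(m_2)\big),
$$
$$
F(f)=-\frac1a\log\frac{E\alpha^f}{E\alpha^\nu},\qquad
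H(f_1,f_2)=\frac1b\log\frac{E\beta^{f_1*f_2}}{E\beta^\nu},
$$
and $\Delta(f_1,f_2)=H(f_1,f_2)-F(f_1)-F(f_2)$. When the pair is understood we
write $F_1,F_2,H,\Delta$. Superscripts are carried along, so that $F_1'=F(f_1')$
and $H^0=H(f_1^0,f_2^0)$.

\begin{theorem}\label{thm-key}
For $P\ge3$ and all bounded $f_1,f_2:\Nn_P\to\Z$ we have $\Delta\ge0$. That is,
$$
(E\alpha^{f_1})^b(E\alpha^{f_2})^b(E\beta^{f_1*f_2})^a
\ge(E\alpha^\nu)^{2b}(E\beta^\nu)^a.
$$
\end{theorem}

There is little room in this inequality. Replacing $\lfloor j/2\rfloor$ by
$\lceil j/2\rceil$ in the definition of $\nu$, and taking $f_1=f_2$ to be a high
truncation of the result, gives $\Delta\approx0.012$. The non-integral choice
$j/2$ would give $\Delta\approx-0.137$.

We collect the tools for the proof. Adding an integer to $f_i$ adds it to both
$F_i$ and $H$. So a bound $H\ge r_1F_1+r_2F_2+M$ for the normalized pair
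$f_1-f_1(1),f_2-f_2(1)$ is the same as
\begin{equation}\label{eq-shift}
H\ge r_1F_1+r_2F_2+M+(1-r_1)f_1(1)+(1-r_2)f_2(1)
\end{equation}
for the pair $f_1,f_2$.

\begin{lemma}\label{lem-jensen}
Let $w$ be a probability vector and $v$ a positive vector. If
$\e^{-aF}=\sum v_j\e^{-ax_j}$, then $F\le\sum w_jx_j+K(w\|v)/a$. If
$\e^{bH}\ge\sum v_j\e^{bx_j}$, then $H\ge\sum w_jx_j-K(w\|v)/b$.
\end{lemma}

\begin{proof}
By concavity, $\log\sum v_j\e^{y_j}\ge\sum w_j\log(v_j\e^{y_j}/w_j)$.
\end{proof}

Next let $(q,\M,\M^0)$ be one of
$$
(3,\R,\{1\}),\qquad(4,\Nn_3,\R\cup2\R),\qquad(p,\Nn_p,\Nn_{p-1})\quad(p\ge5).
$$
In each case $\M$ is the disjoint union of $\M^0$ and $q\M$, and
$\nu(qm)=\nu(m)+1$. For $f$ on $\M$, let $f^0$ be its restriction to $\M^0$ and let
$f'(m)=f(qm)-1$. With $\rho=\alpha/q$, so that $2\rho=\beta/q$, we have
\begin{equation}\label{eq-split}
\e^{-aF_i}=(1-\rho)\e^{-aF_i^0}+\rho\,\e^{-aF_i'},\qquad
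\e^{bH}\ge(1-2\rho)\e^{bH^0}+2\rho\,\e^{b\max\{H(f_1',f_2),H(f_1,f_2')\}}.
\end{equation}

\begin{remark}\label{rem-boot}
Call $m\mapsto f(lm)+d$ a {\em shift} of $f$. We shall several times prove an
inequality for all normalized pairs on a domain while assuming it for pairs of
shifts. Each time, the conclusion is a nonnegative linear combination of known
inequalities and of instances of the assumed one, and these instances have total
coefficient at most $\frac23$. This is not circular. Fix $L$, and consider the
functions with $\max f-\min f\le L$, a class closed under shifts. Let
$\epsilon\ge0$ be the least number such that the inequality holds with an error of
at most $\epsilon$ for all normalized pairs in the class. Then $\epsilon$ is
finite, and the argument shows that $\epsilon\le\frac23\epsilon$. Hence
$\epsilon=0$.
\end{remark}

On a domain containing $2$, call $f$ {\em flat} if $f(2)\le f(1)$, and {\em steep}
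otherwise. Put $\chi=0$ if $f_1,f_2$ are both flat, and $\chi=1$ otherwise. Given
$c_0\ge c_1\ge0$ and $\eta\ge0$, let $c(f)=c_0$ for flat $f$ and $c(f)=c_1$ for
steep $f$. We say that the domain has {\em property} $I(c_0,c_1,\eta)$ if
$$
\Delta\ge c(f_1)(F_1-F_2)+\eta\chi
$$
for all normalized pairs. Interchanging $f_1,f_2$ and taking convex combinations,
we then have
\begin{equation}\label{eq-slopes}
\Delta\ge u(F_1-F_2)+\eta\chi\qquad\text{whenever }-c(f_2)\le u\le c(f_1).
\end{equation}
In particular $\Delta\ge0$. We shall show that each $\Nn_P$ has such a property.

\section{Functions on the Powers of 3}\label{sec3}

We start with two bounds for $H$ in terms of $F_1$ alone.

\begin{lemma}\label{lem-one}
Let $f_1,f_2$ be normalized functions on $\R$ or on $\R\cup2\R$, with $f_1\le0$
outside a set of measure $\mu$. For $r\ge1$ we have
$$
H-rF_1\ge\psi_\mu(r):=\min_{j\in\Z,\ j\ge0}(y_j-rx_j),
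$$
where
$$
x_j=-\frac1a\log\frac{(3-\alpha)(1-\mu+\mu\alpha^j)}2,\qquad
y_j=\frac1b\log\frac{(3-\beta)(1-\mu+\mu\beta^j)}2.
$$
\end{lemma}

\begin{proof}
Since $f_1*f_2\ge f_1$, it suffices to bound
$\frac1b\log E\beta^f+\frac ra\log E\alpha^f$ from below at $f=f_1$. If
$f=\max(f_1,t)$, the right derivative of this expression in $t$ is the measure of
$\{f_1\le t\}$ times $\beta^t/E\beta^f-r\alpha^t/E\alpha^f$, and the last quantity
is at most $1-r\le0$. So we may replace $f_1$ by $\max(f_1,0)$. Then
$(E\alpha^{f_1},E\beta^{f_1})$ is an average of points
$(1-\mu+\mu\alpha^j,1-\mu+\mu\beta^j)$, and the lemma follows from the concavity of
the logarithm.
\end{proof}

We have $(x_0,y_0)\approx(-0.38469,-0.64502)$, and the next values are as follows.
$$
\begin{array}{c|rr|rr|rr}
\mu&x_1&y_1&x_2&y_2&x_3&y_3\\ \hline
1/3&-0.09229&-0.27653&0.12713&0.16563&0.2876&0.6841\\
5/27&-0.22634&-0.43519&-0.11291&-0.17006&-0.0329&0.1589\\
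1/9&-0.29085&-0.51751&-0.22507&-0.35182&-0.1794&-0.1393
\end{array}
$$
As $y_j-rx_j$ is convex in $j$, for these $\mu$ and $r\le3$ the minimum occurs at
some $j\le2$. In particular,
\begin{equation}\label{eq-psi}
\psi_{1/3}(2)>-0.092,\qquad\psi_{1/9}(2)>0.064.
\end{equation}
On $\R$ we may always take $\mu=1/3$, and we may take $\mu=1/9$ if $f_1(3)\le0$.
On $\R\cup2\R$ we may take $\mu=1/3$ if $f_1$ is flat, and $\mu=5/27$ if in addition
$f_1(3)\le0$.

\begin{lemma}\label{lem-two}
If $f_1,f_2$ are normalized on $\R$ and $f_2(3)\ge1$, then $H-rF_1\ge-0.024$ for
$1.5\le r\le2$.
\end{lemma}

\begin{proof}
Let $y=f_1(3)$ and $h=f_1*f_2$. Then $h(3)\ge\max(y,1)$ and $h(3m)\ge f_1(m)+1$.
Averaging over the values $x$ of $f_1$ on $9\R$, concavity shows that
$H-rF_1\ge\inf_{x\in\Z}\Psi(x,y)$, where
\begin{align*}
\Psi(x,y)={}&\frac1b\log\Big(\frac{3-\beta}2\Big(\frac23+\frac29\beta^{\max(y,1)}
+\frac2{27}\beta^{y+1}+\frac1{27}\beta^{x+1}\Big)\Big)\\
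&+\frac ra\log\Big(\frac{3-\alpha}2\Big(\frac23+\frac29\alpha^y+\frac19\alpha^x\Big)\Big).
\end{align*}
This is a convex function of two real variables, with the following values and
one-sided derivatives.
$$
\begin{array}{c|cccc}
(x,y)&\Psi&\partial_x\Psi&\partial_y^-\Psi&\partial_y^+\Psi\\ \hline
(2,1)&-0.0549+0.0212r&0.0776-0.0590r&0.1142-0.1738r&0.3662-0.1738r\\
(3,1)&0.0347-0.0283r&0.1026-0.0409r&0.1111-0.1771r&0.3562-0.1771r
\end{array}
$$
At both points $(\partial_x\Psi,0)$ is a subgradient. Its first entry is negative
at $(2,1)$ and positive at $(3,1)$. So $\Psi\ge\Psi(2,1)$ for $x\le2$ and
$\Psi\ge\Psi(3,1)$ for $x\ge3$, and both values exceed $-0.024$.
\end{proof}

The next two bounds lose nothing at $f_1=f_2=\nu$. In both of them $\rho=\alpha/3$.

\begin{lemma}\label{lem-region}
For normalized $f_1,f_2$ on $\R$ we have $H\ge r_1F_1+r_2F_2$, provided that
\begin{equation}\label{eq-region}
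1.77\le r_1+r_2\le2+1.54\rho\approx2.3488,\qquad
\frac{\max(r_1,r_2)}2+\frac{\min(r_1,r_2)}{2\rho}\ge1.77.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_0=1.77(1-2\rho)/(1-\rho)\approx1.2516$. The region \eqref{eq-region} is the
convex hull of $(r_0,1.77-r_0)$, $(2,1.54\rho)$ and their mirror images. We first
prove that
\begin{equation}\label{eq-edge}
H\ge rF_1+(1.77-r)F_2\qquad(1.77-r_0\le r\le r_0),
\end{equation}
assuming it for shifts, as in Remark~\ref{rem-boot}. By \eqref{eq-split} and
Lemma~\ref{lem-jensen} we have $F_1\le\rho F_1'$ and $H\ge2\rho H(f_1',f_2)$. So
\eqref{eq-shift} gives, for $r$ in the same range,
\begin{equation}\label{eq-once}
H\ge2rF_1+2\rho(1.77-r)F_2+2\rho(1-r)(f_1(3)-1).
\end{equation}
If $f_1(3)\ge1$, take $r=r_0/2$ to get $H\ge r_0F_1+(1.77-r_0)F_2$.

Suppose instead that $y=f_1(3)\le0$. Let $f(m)=f_1(9m)$ and $t=0.14/1.6622$. Split
$\R$ into $\{1\},\{3\},9\R$ and apply Lemma~\ref{lem-jensen}, keeping the first two
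weights in the ratio $3:1$. With $x_0,y_0$ as in Lemma~\ref{lem-one}, this gives
\begin{align*}
F_1&\le(1-t)(x_0+y/4)+tF(f)+K(t\|\tfrac19)/a,\\
H&\ge0.86(y_0+y/4)+0.14H(f,f_2)-K(0.14\|\tfrac19)/b.
\end{align*}
Since $H(f,f_2)\ge F(f)+0.77F_2$ and $y\le0$, it follows that
$$
H-1.6622F_1-0.1078F_2\ge(0.86y_0-1.5222x_0)-\frac{K(0.14\|\frac19)}b
-\frac{1.6622K(t\|\frac19)}a.
$$
The right side is $0.03086-0.01284-0.01702>0$, to five places.

In either case $H\ge rF_1+(1.77-r)F_2$ for some $r\ge r_0$. By symmetry the same
holds for some $r\le1.77-r_0$, and \eqref{eq-edge} follows. Finally,
\eqref{eq-once} with $r=1$ gives the vertex $(2,1.54\rho)$.
\end{proof}

\begin{lemma}\label{lem-rows}
If $f_1,f_2$ are normalized flat functions on $\R\cup2\R$, then
$\Delta\ge c(F_1-F_2)$ for $0\le c\le0.3775$.
\end{lemma}

\begin{proof}
For $m\in\R$ put $f_i^0(m)=f_i(m)$ and $f_i^1(m)=f_i(2m)$. By
Lemma~\ref{lem-jensen},
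$$
F_i\le\frac23F_i^0+\frac13F_i^1,\qquad
H\ge\frac23H^0+\frac{1+c}6H(f_1^1,f_2^0)+\frac{1-c}6H(f_1^0,f_2^1).
$$
Let $v=1.54\rho$. Since $f_i^1(1)\le0$, Lemma~\ref{lem-region} and \eqref{eq-shift}
give $H(f_1^1,f_2^0)\ge2F_1^1+vF_2^0$ and $H(f_1^0,f_2^1)\ge vF_1^0+2F_2^1$. It
remains to bound $H^0$ by Lemma~\ref{lem-region} with
$$
r_1=1+c-\tfrac14v(1-c),\qquad r_2=1-c-\tfrac14v(1+c).
$$
This is allowed, since $r_1+r_2\approx1.8256$ and
$r_1/2+r_2/(2\rho)\approx2.47117-1.85617c>1.7704$.
\end{proof}

\section{Adjoining a Prime}\label{sec4}

We use the notation of \eqref{eq-split}. Let $f_1,f_2$ be normalized, and put
$d_i=f_i'(1)\in\Z$. Given real parameters $c',g_1,g_2$ and $0<s<1$, set
$g=g_1+g_2$ and
$$
c=\frac{c'+g_1-g_2}{1-s},\quad w_1=g_1+\frac{1+c}2(s-g),\quad
w_2=g_2+\frac{1-c}2(s-g),\quad u_i=\frac{g_i}{w_i}.
$$
Thus $w_1+w_2=s$. In all our applications $0\le c<1$, $g<s$ and $w_i>0$, and we
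assume this. Let
$$
\Lambda(s,g)=\frac1bK(s\|2\rho)+\frac{2-s-g}aK\Big(\frac{s-g}{2-s-g}\Big\|\,\rho\Big).
$$
Note that
\begin{equation}\label{eq-zero}
\Lambda\Big(2\rho,\frac{2\rho^2}{1-\rho}\Big)=0.
\end{equation}

\begin{lemma}\label{lem-step}
Suppose that $\Delta^0\ge c(F_1^0-F_2^0)+M$ and that
\begin{equation}\label{eq-tails}
\Delta(f_1',f_2)\ge u_1(F_2-F_1'+d_1),\qquad\Delta(f_1,f_2')\ge u_2(F_1-F_2'+d_2).
\end{equation}
Then
$$
\Delta\ge c'(F_1-F_2)+(1-s)M+g_1d_1+g_2d_2-\Lambda(s,g).
$$
\end{lemma}

\begin{proof}
By \eqref{eq-split} and Lemma~\ref{lem-jensen},
$$
H\ge(1-s)H^0+w_1H(f_1',f_2)+w_2H(f_1,f_2')-K(s\|2\rho)/b.
$$
Insert the hypotheses, and put $t=(s-g)/(2-s-g)$. The terms in $F_i^0$ and $F_i'$
add up to $N_i((1-t)F_i^0+tF_i')$, where $N_1=\frac12(1+c)(2-s-g)$ and
$N_2=\frac12(1-c)(2-s-g)$. This is at least $N_i(F_i-K(t\|\rho)/a)$. The total
coefficient of $F_1$ is then $N_1+w_2+g_2=1+c'$, and that of $F_2$ is
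$N_2+w_1+g_1=1-c'$.
\end{proof}

The inequalities \eqref{eq-tails} enter with total coefficient $s$, and we shall
always have $s<\frac23$. So when proving that $\M$ has $I(c_0,c_1,\eta)$, we may
assume \eqref{eq-tails}, by Remark~\ref{rem-boot} and \eqref{eq-slopes}, provided
that
\begin{equation}\label{eq-allowed}
|u_1|,|u_2|\le c_1,\qquad\text{or}\qquad\chi=0\ \text{ and }\ -c_1\le u_1,u_2\le c_0.
\end{equation}
We must prove the conclusion with $c'=c(f_1)$. We use three choices of the
remaining parameters.
\begin{enumerate}
\item[(A)] When $d_1,d_2\ge0$ and $c'=\rho/(1-\rho)$, take $s=2\rho$,
$g_1=(1+c)\rho c'$ and $g_2=(1-c)\rho c'$, where $c=\rho/(1-3\rho)$. This agrees
with the definition of $c$. It gives $u_1=u_2=c'$, and $\Lambda=0$ by
\eqref{eq-zero}.
\item[(B)] When $d_1,d_2\ge0$, take $s=s^+$ and $g_1=g_2=g^+>0$. The loss is at most
$\Lambda^+:=\Lambda(s^+,2g^+)$.
\item[(C)] When some $d_i\le-1$, take $s=s^-$, take $g_i=-g^-<0$ for this $i$, and
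take the other $g_j$ to be $0$. There is no loss if
$\Lambda^-:=\Lambda(s^-,-g^-)\le g^-$.
\end{enumerate}

\begin{prop}\label{prop-large}
If $\Nn_3$ has $I(0.2295,\,0.16,\,0.0018)$, then Theorem~\ref{thm-key} holds.
\end{prop}

\begin{proof}
We show by induction that for each $p\ge5$ the domain $\Nn_p$ has a property
$I(c_0,c_1,\eta)$ with $c_0=\alpha/(p-\alpha)=\rho/(1-\rho)$. For $p=5,7$ we use the
following values.
$$
\begin{array}{c|cc|ccc|ccc}
p&c_1&\eta&s^+&g^+&\Lambda^+&s^-&g^-&\Lambda^-\\ \hline
5&0.11&0.0003&0.265&0.0115&0.00094&0.255&0.007&0.00585\\
7&0.085&0&0.192&0.007&0.00017&0.185&0.003&0.00194
\end{array}
$$
Use (C) if some $d_i\le-1$. Otherwise use (A) if $\chi=0$ and (B) if $\chi=1$.

For $p=5$ these choices give $c\le\alpha/(5-3\alpha)<0.2295$ if $f_1$ is flat, and
$c<0.158$ if $f_1$ is steep. For $p=7$ the corresponding bounds are $0.137$ and
$0.108$. Since $f_i^0$ is flat exactly when $f_i$ is, the first hypothesis of
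Lemma~\ref{lem-step} holds by \eqref{eq-slopes}, with $M=0.0018\chi$ for $p=5$ and
$M=0.0003\chi$ for $p=7$. In (B) and (C) we have $|u_i|<0.108$ for $p=5$ and
$|u_i|<0.084$ for $p=7$, so \eqref{eq-allowed} always holds. The two cases now
follow from $\Lambda^-<g^-$, $s^-<s^+$ and
$$
0.735\cdot0.0018-0.00095>0.0003,\qquad0.808\cdot0.0003-0.00018>0.
$$

For $p\ge11$ we take $c_1=c_0$ and $\eta=0$. Here $\rho<0.062$. The induction
hypothesis allows $M=0$ and any $c$ with
$$
0\le c\le\frac\rho{1-3.9\rho}<\frac\alpha{p-2-\alpha};
$$
for $p=11$, note that $\alpha/(9-\alpha)<0.085$. So (A) applies when
$d_1,d_2\ge0$. Otherwise use (C) with $s^-=2\rho$ and $g^-=\rho^2/2$. Then
$$
c\le\frac{\rho(1+1.57\rho)}{1-2\rho}\le\frac\rho{1-3.9\rho}<0.1,
$$
so that $w_i>\rho/2$ and $|u_i|<\rho<c_1$. Put $N=2-2\rho+g^-$ and
$t=(2\rho+g^-)/N$. Then $0\le t-\rho\le2.5\rho^2/N$. As
$K(t\|\rho)\le(t-\rho)^2/(2\rho(1-\rho))$ for $\rho\le t\le\frac12$, we obtain
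$$
\Lambda^-=\frac NaK(t\|\rho)\le\frac{6.25\rho^3}{4a(1-\rho)^2}<5\rho^3<g^-.
$$
This completes the induction.
\end{proof}

\section{The Primes 2 and 3}\label{sec5}

The following result completes the proof of Theorem~\ref{thm-key}.

\begin{prop}\label{prop-small}
The domain $\Nn_3$ has $I(0.2295,\,0.16,\,0.0018)$.
\end{prop}

\begin{proof}
Let $f_1,f_2$ be normalized. As in Remark~\ref{rem-boot}, we assume
\eqref{eq-slopes} for normalized pairs of shifts.

We first note that if $f_2$ is flat, then
\begin{equation}\label{eq-flat}
H\ge0.33F_1+1.9F_2+M,\qquad\text{where }
M=\begin{cases}-0.09&\text{if }f_2(3)\ge1,\\ 0.062&\text{if }f_2(3)\le0.\end{cases}
\end{equation}
To see this, use \eqref{eq-split} with $q=4$. In Lemma~\ref{lem-jensen} give weight
$0.33$ to $H(f_1,f_2')$, which is at least $F_1+F_2'$, and weight $t=0.33/1.9$ to
$F_2'$. We get
$$
H-0.33F_1-1.9F_2\ge(0.67H^0-1.57F_2^0)-K(0.33\|2\rho)/b-1.9K(t\|\rho)/a.
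$$
The last two terms together subtract less than $0.001$. By Lemma~\ref{lem-one},
with the two functions interchanged, the first term is at least
$0.67\psi_\mu(1.57/0.67)$. This exceeds $-0.089$ for $\mu=1/3$ and $0.063$ for
$\mu=5/27$, which proves \eqref{eq-flat}.

\medskip\noindent{\em Case 1: both functions are flat.}
We apply Lemma~\ref{lem-step} with $q=4$ and $c'=0.2295$. Its first hypothesis comes
from Lemma~\ref{lem-rows}. If $d_1,d_2\ge0$, take $s=2\rho$, and determine
$g_1,g_2$ by the conditions $g=2\rho^2/(1-\rho)$ and $c=0.3775$. Then $\Lambda=0$
and
$$
g_1\approx0.04464,\quad g_2\approx0.02491,\quad u_1\approx0.1934,\quad u_2\approx0.2285,
$$
so \eqref{eq-allowed} holds. Otherwise use (C) with $s^-=0.31$ and $g^-=0.014$.
Then $c<0.353$, $|u_i|<0.155$ and $\Lambda^-\approx0.01276<g^-$. In both cases
$\Delta\ge0.2295(F_1-F_2)$.

\medskip
For the rest of the proof we change notation. Let $f^0$ be the restriction of $f$
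to $\R$, let $f'(m)=f(2m)-1$, and let $d_i=f_i'(1)$. Thus $f_i$ is steep exactly when
$d_i\ge0$. We have
\begin{equation}\label{eq-F2}
\e^{-aF_i}=\frac{4-\alpha}6\,\e^{-aF_i^0}+\frac\alpha2\,\e^{-aF_i'},
\quad\text{so that}\quad F_i\le(1-t)F_i^0+tF_i'+J(t)
\end{equation}
for $0<t<1$, where
$J(t)=\frac1aK\big((1-t,t)\,\|\,(\frac{4-\alpha}6,\frac\alpha2)\big)$.

\medskip\noindent{\em Case 2: one function is steep and the other is flat.}
By symmetry we may suppose that $f_1$ is steep and $f_2$ is flat, provided that we
prove $\Delta-c(F_1-F_2)\ge0.0018$ for both $c=0.16$ and $c=-0.2295$. Let
$0\le\lambda\le1$ and $-0.2295\le u\le0.16$, and put
$$
r_1=0.33\lambda+(1-\lambda)(1+u),\qquad r_2=1.9\lambda+(1-\lambda)(1-u).
$$
Our choices will have $r_1\le1$. Since $d_1\ge0$, a convex combination of
\eqref{eq-flat} and \eqref{eq-slopes}, together with \eqref{eq-shift}, gives
$H(f_1',f_2)\ge r_1F_1'+r_2F_2+\lambda M$. Also
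$$
\e^{bH}\ge\frac{4-\beta}6\,\e^{bH^0}+\frac\beta2\,\e^{bH(f_1',f_2)}.
$$
Set $s=(1-c)/r_2$, $t=sr_1/(1+c)$ and $r=(1+c)(1-t)/(1-s)$. By
Lemma~\ref{lem-jensen} and \eqref{eq-F2},
\begin{equation}\label{eq-mixed}
\Delta-c(F_1-F_2)\ge B+s\lambda M+(1-s)(H^0-rF_1^0),
\end{equation}
where $B=-\frac1bK\big((1-s,s)\,\|\,(\frac{4-\beta}6,\frac\beta2)\big)-(1+c)J(t)$.
The table gives our choices of $\lambda,u$. Its last two columns are lower bounds
for $H^0-rF_1^0$ and for the right side of \eqref{eq-mixed}.
{\small
$$
\begin{array}{r|l|cr|cccc|r|c}
c&\text{condition}&\lambda&u&s&t&r&B&H^0-rF_1^0&\text{total}\\ \hline
0.16&f_2(3)\ge1&0.2&-0.2&0.62687&0.38152&1.9227&0.02656&-0.024&0.006\\
0.16&f_2(3)\le0&0.5&0.16&0.61314&0.39378&1.8177&0.02790&-0.109&0.004\\
0.16&f_1(3),f_2(3)\le0&0.5&0.16&0.61314&0.39378&1.8177&0.02790&0.011&0.051\\
-0.2295&f_2(3)\ge1&1&0&0.64711&0.27715&1.5782&0.08483&-0.024&0.018\\
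-0.2295&f_2(3)\le0&1&0&0.64711&0.27715&1.5782&0.08483&-0.131&0.078
\end{array}
$$}%
The bound for $H^0-rF_1^0$ comes from Lemma~\ref{lem-two} in rows 1 and 4, from
$\psi_{1/3}$ in rows 2 and 5, and from $\psi_{1/9}$ in row 3. All totals exceed
$0.0018$, which settles this case. Row 3 is needed below.

\medskip\noindent{\em Case 3: both functions are steep.}
Write $\bar F=1.16F_1+0.84F_2$, and define $\bar F^0$ and $\bar F'$ similarly. We
must show that $H-\bar F\ge0.0018$. Let $f_i^1$ be the restriction of $f_i'$ to $\R$,
and put
$$
H^*=\max\{H(f_1^0,f_2^1),\,H(f_1^1,f_2^0)\},\qquad H'=H(f_1',f_2').
$$
Splitting $\Nn_3$ into $\R$, $2\R$ and $4\Nn_3$, we find that
$$
\e^{bH}\ge v_0\e^{bH^0}+v_1\e^{bH^*}+v_2\e^{bH'},\qquad
v=\Big(\frac{4-\beta}6,\frac{\beta(4-\beta)}{12},\frac{\beta^2}4\Big).
$$
So for a probability vector $w$ and $0<t<1$, with $C=-K(w\|v)/b-2J(t)$, we have
\begin{equation}\label{eq-steep}
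H-\bar F\ge C+\big(w_0H^0+w_1H^*-(1-t)\bar F^0\big)+\big(w_2H'-t\bar F'\big).
\end{equation}
By Lemma~\ref{lem-one} and \eqref{eq-psi} we have
$H(f_1^0,f_2^1)\ge2F_1^0-0.092+d_2$, and similarly with the indices interchanged.
Hence
\begin{equation}\label{eq-star}
H^*\ge F_1^0+F_2^0-0.092+\tfrac12(d_1+d_2).
\end{equation}

Until the last step we take $w=(0.37,0.25,0.38)$ and $t=0.38$. Then
$C\approx0.01210$ and $(1-t)\bar F^0=0.7192F_1^0+0.5208F_2^0$. The last bracket in
\eqref{eq-steep} is $0.38T$, where, by \eqref{eq-slopes} and \eqref{eq-shift},
$$
T:=H'-\bar F'\ge0.16(d_2-d_1).
$$
Lemma~\ref{lem-region} gives $0.37H^0\ge0.4692F_1^0+0.2708F_2^0$. With
\eqref{eq-star}, this yields
\begin{equation}\label{eq-crude}
H-\bar F\ge-0.011+0.125(d_1+d_2)+0.38T.
\end{equation}
If $f_1(3),f_2(3)\le0$, we can instead bound both $H^0$ and $H^*$ by convex
combinations of the inequalities of Lemma~\ref{lem-one} with $\mu=1/9$ and $r=2$.
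This replaces $-0.011$ in \eqref{eq-crude} by $0.012+0.62\cdot0.064>0.05$. Combining
this with rows 3 and 5 of the table, and interpolating between them to reach
$c=-0.16$, we have the following statement for normalized pairs:
\begin{equation}\label{eq-bonus}
\text{if $\chi=1$ and $f_1(3),f_2(3)\le0$, then $H-\bar F\ge0.05$.}
\end{equation}

If $d_1+d_2\ge1$, the right side of \eqref{eq-crude} exceeds $0.05$. So we may
suppose that $d_1=d_2=0$. Then $f_1',f_2'$ are normalized and $T\ge0$. There are
four possibilities.

(i) If $f_2'(3)\ge1$, then $H^*\ge2F_1^0-0.024$ by Lemma~\ref{lem-two}. Also
$0.37H^0\ge0.2192F_1^0+0.5208F_2^0$ by Lemma~\ref{lem-region}. So \eqref{eq-steep}
gives $H-\bar F\ge0.006$.

(ii) If $f_1'(3)\ge1$, the same lemmas give $H^*\ge1.5F_2^0-0.024$ and
$0.37H^0\ge0.7192F_1^0+0.1458F_2^0$. Again $H-\bar F\ge0.006$.

(iii) If $f_1'(3),f_2'(3)\le0$ and $f_1',f_2'$ are not both flat, then $T\ge0.05$ by
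\eqref{eq-bonus}. So \eqref{eq-crude} gives $H-\bar F\ge0.008$.

(iv) If $f_1'(3),f_2'(3)\le0$ and $f_1',f_2'$ are both flat, we take instead
$w=(0.386,0.254,0.36)$ and $t=0.4014$, for which $C\approx0.003015$. Now
\eqref{eq-flat} applies to $f_1',f_2'$ in either order, and a convex combination
gives $H'\ge1.115\bar F'+0.062$. So the last bracket in \eqref{eq-steep} is at least
$0.36\cdot0.062$. By Lemma~\ref{lem-region},
$$
0.386H^0\ge0.440376F_1^0+0.248824F_2^0=(1-t)\bar F^0-0.254(F_1^0+F_2^0).
$$
Using \eqref{eq-star}, we conclude that
$$
H-\bar F\ge0.003+0.36\cdot0.062-0.254\cdot0.092>0.0019.
$$
This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-upper}}\label{sec6}

We need two standard estimates. For $s>0$ let $\Pi_j=\e^{-s}s^j/j!$. Suppose that
$s\to\infty$ and that $k=\alpha s+\xi$ is an integer, with $\xi$ bounded. For fixed
$i$ we have $\Pi_{k+i}\sim\alpha^{-i}\Pi_k$ and $\Pi_{2k+i}\sim\beta^{-i}\Pi_{2k}$.
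Since $z\log z-z+1$ equals $\delta$ at both $\alpha$ and $\beta$, Stirling's formula
gives
\begin{equation}\label{eq-poisson}
\sum_{j<k}\Pi_j\sim\frac{\alpha\Pi_k}{1-\alpha}\sim
W(\alpha)\e^{a\xi}\,\frac{\e^{-\delta s}}{\sqrt s},\qquad
\sum_{j\ge2k}\Pi_j\sim\frac{\beta\Pi_{2k}}{\beta-1}\sim
W(\beta)\e^{-2b\xi}\,\frac{\e^{-\delta s}}{\sqrt s}.
\end{equation}

\begin{lemma}\label{lem-U}
Let $q_1,q_2,\dots$ be independent and identically distributed on a finite set. Let
$\phi$ be a symmetric function of $r$ variables with values in $[0,1]$, and let
$U_N$ be the average of $\phi((q_i)_{i\in I})$ over the $r$-element sets
$I\subset\{1,\dots,N\}$. If $r\le2N/3$, then $\EE(U_N-U_{N+1})^2\le1/N$.
\end{lemma}

\begin{proof}
By Hoeffding's variance formula \cite{Ho}, there are $v_j\ge0$, independent of $N$,
such that $\operatorname{Var}U_N=\sum_{j=1}^rv_j\binom rj/\binom Nj$ for all
$N\ge r$. Taking $N=r$ shows that $\sum v_j\le1$. By symmetry
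$\EE U_NU_{N+1}=\EE U_{N+1}^2$, so
$$
\EE(U_N-U_{N+1})^2=\operatorname{Var}U_N-\operatorname{Var}U_{N+1}
=\sum_{j=1}^rv_j\frac{\binom rj}{\binom Nj}\frac j{N+1}
\le\frac{\max_jj(2/3)^j}{N+1}\le\frac1N.\qedhere
$$
\end{proof}

Fix $P\ge3$ and a positive integer $L$, and let $n\to\infty$. Let
$\S\subset\Z/n\Z$ be product-free with $|\S|/n=D(n)$. For $m\ge1$, let $\sigma(m)$ be
the proportion of units $u$ modulo $n$ with $mu\in\S$. Then
\begin{equation}\label{eq-sigma}
\sigma(m_1)+\sigma(m_2)>1\quad\text{implies}\quad\sigma(m_1m_2)=0.
\end{equation}
Indeed, by the pigeonhole principle every unit is then of the form $u_1u_2$ with
$m_1u_1,m_2u_2\in\S$.

Let $\Q$ be the set of primes $p>P$ such that $p\le\log n$ or $p\mid n$, and let
$s=\sum_{p\in\Q}1/p$. The primes above $\log n$ contribute at most $1/\log\log n$.
Thus
\begin{equation}\label{eq-s}
s=\log\log\log n-\log\log P+\epsilon_P+o(1),
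\end{equation}
where $\epsilon_P\to0$ as $P\to\infty$. Let $q_1,q_2,\dots$ be independent random
primes in $\Q$, with $\PP(q_i=p)=1/(ps)$.

Each positive integer is uniquely $mlu$, where $m\in\Nn_P$, the prime factors of $l$
lie in $\Q$, and $u$ has no prime factor that is at most $P$ or lies in $\Q$. For
fixed $m,l$ these integers have density
$$
\frac1{ml}\prod_{p\le P}\Big(1-\frac1p\Big)\prod_{p\in\Q}\Big(1-\frac1p\Big),
$$
and $u$ is equidistributed among the units modulo $n$. The second product is at
least $\e^{-s-1/P}$, and $\PP(q_1\cdots q_j=l)\le j!/(s^jl)$. Therefore
\begin{equation}\label{eq-layers}
\e^{1/P}(1-D(n))\ge\sum_{j\ge0}\Pi_j\,\EE E\big(1-\sigma(mq_1\cdots q_j)\big),
\end{equation}
where $E$ is the mean over $m\in\Nn_P$, and $\EE$ is the mean over all random
choices.

We now construct the two functions. Let $k=\lfloor\alpha s\rfloor$,
$\xi=k-\alpha s$ and $\epsilon=k^{-1/3}$. For $m\in\Nn_P$ and $-L\le i\le2L$, let
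$U_N(m,i)$ be the average of $\sigma(m\prod_{l\in I}q_l)$ over the sets
$I\subset\{1,\dots,N\}$ of size $k+i$. Let $\theta_1$ be uniform on $[0,1]$ and
independent of the $q_l$, and put $\theta_2=1-\theta_1$. For $j=1,2$ define
$$
A_j(m)=\{-L\le i\le2L:\ U_{2k}(m,i)\le\theta_j+\epsilon\},\qquad
f_j(m)=L-|A_j(m)|.
$$
Then $f_1,f_2$ are random bounded integer-valued functions on $\Nn_P$. Put
$h=f_1*f_2$, and note that $h\le2L$.

First consider the terms of \eqref{eq-layers} with index near $k$. For $j=1,2$,
$$
\EE\big(1-\sigma(mq_1\cdots q_{k+i})\big)=\EE\big(1-U_{2k}(m,i)\big)
\ge\PP(i\in A_j(m))-\epsilon.
$$
As $\alpha^{-i}$ increases with $i$, we have
$$
\sum_{i\in A_j(m)}\alpha^{-i}\ge\sum_{-L\le i<-f_j(m)}\alpha^{-i}
=\frac\alpha{1-\alpha}\big(\alpha^{f_j(m)}-\alpha^L\big).
$$
So the indices $k-L,\dots,k+2L$ contribute at least
\begin{equation}\label{eq-low}
\frac{\alpha\Pi_k}{1-\alpha}
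\Big(\frac12\EE E\alpha^{f_1}+\frac12\EE E\alpha^{f_2}-\alpha^L-o(1)\Big).
\end{equation}

Next fix $m$, and consider an index $N=2k+i$ with $-2L\le i\le L$. By
Lemma~\ref{lem-U} and Chebyshev's inequality, outside an event of probability
$O_L(\tau(m)\epsilon)$ we have
\begin{equation}\label{eq-close}
|U_N(m',i')-U_{2k}(m',i')|\le\epsilon\qquad(m'\mid m,\ -L\le i'\le2L).
\end{equation}
We claim that \eqref{eq-close} and $i\ge-h(m)$ together imply
$\sigma(mq_1\cdots q_N)=0$. Write $m=m_1m_2$ with $h(m)=f_1(m_1)+f_2(m_2)$. There are
$2L+i+1$ ways to write $i=i_1+i_2$ with $-L\le i_1,i_2\le2L$, whereas
$$
|A_1(m_1)|+|A_2(m_2)|=2L-h(m)\le2L+i.
$$
So we can choose $i_1\notin A_1(m_1)$ and $i_2\notin A_2(m_2)$. By \eqref{eq-close},
$$
U_N(m_1,i_1)+U_N(m_2,i_2)>\theta_1+\theta_2=1.
$$
The subsets of $\{1,\dots,N\}$ of size $k+i_2$ are the complements of those of size
$k+i_1$. Hence there is a set $I$ with
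$\sigma(m_1\prod_{l\in I}q_l)+\sigma(m_2\prod_{l\notin I}q_l)>1$, and
\eqref{eq-sigma} proves the claim. Now $E\tau(m)<\infty$, and
$$
\sum_{-h(m)\le i\le L}\beta^{-i}\ge\frac\beta{\beta-1}\big(\beta^{h(m)}-\beta^{-L}\big),
$$
even when the sum is empty. So the indices $2k-2L,\dots,2k+L$ contribute at least
\begin{equation}\label{eq-high}
\frac{\beta\Pi_{2k}}{\beta-1}\big(\EE E\beta^h-\beta^{-L}-o(1)\big).
\end{equation}

For every outcome of the random choices, the inequality of the arithmetic and
geometric means with weights $b,b,a$, followed by Theorem~\ref{thm-key}, gives
$$
W(\alpha)\e^{a\xi}\,\frac{E\alpha^{f_1}+E\alpha^{f_2}}2+W(\beta)\e^{-2b\xi}E\beta^h
\ge\Big(\frac{W(\alpha)E\alpha^\nu}{2b}\Big)^{2b}
\Big(\frac{W(\beta)E\beta^\nu}a\Big)^a=:\kappa_P.
$$
We insert \eqref{eq-low} and \eqref{eq-high} in \eqref{eq-layers} and use
\eqref{eq-poisson}, to obtain
$$
\e^{1/P}(1-D(n))\ge\big(\kappa_P-O(\alpha^L+\beta^{-L})-o(1)\big)
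\frac{\e^{-\delta s}}{\sqrt s}.
$$
Let $n\to\infty$ and then $L\to\infty$. By \eqref{eq-s},
$$
\liminf_{n\to\infty}\frac{1-D(n)}{\mathcal E(n)}
\ge\e^{-1/P-\delta\epsilon_P}(\log P)^\delta\kappa_P.
$$
Since $2b\alpha+a\beta=1-\delta$, it follows from \eqref{eq-mertens} that the right
side tends to $\kappa$ as $P\to\infty$. This proves Theorem~\ref{thm-upper}.

\section{Proof of Theorem~\ref{thm-lower}}\label{sec7}

We follow the construction in \cite{KLP1}, with $\nu$ in place of $\Omega$. Define
$\xi$ by
$$
\e^\xi=\frac{2b\,W(\beta)G(\beta)}{a\,W(\alpha)G(\alpha)},
$$
so that
\begin{equation}\label{eq-balance}
W(\alpha)G(\alpha)\e^{a\xi}=2b\kappa,\qquad W(\beta)G(\beta)\e^{-2b\xi}=a\kappa.
\end{equation}
For a large integer $k$, define $s$ and $x$ by $k=\alpha s+\xi$ and $s=\log\log x$.
Let $\ell$ be the least common multiple of the integers up to $x$, and let
$n=\ell^2$. Then $\log\log n=\log x+O(1)$, so
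$\mathcal E(n)\sim\e^{-\delta s}/\sqrt s$.

Let $\S$ consist of the residues $u$ for which $d=\gcd(u,n)$ satisfies $d\mid\ell$
and $k\le\nu(d)<2k$. If $u_1,u_2\in\S$ correspond to $d_1,d_2$, then
$\gcd(u_1u_2,n)=d_1d_2$ and $\nu(d_1d_2)\ge\nu(d_1)+\nu(d_2)\ge2k$. So $\S$ is
product-free. Let $\mu$ denote our probability measure on $\Nn_x$. For $d\mid\ell$,
the proportion of residues with $\gcd(u,n)=d$ is $\mu(\{d\})$. The numbers not
dividing $\ell$ have measure at most $\sum_{p\le x}1/x\ll1/\log x$. Therefore
\begin{equation}\label{eq-constr}
1-D(n)\le\mu(\nu<k)+\mu(\nu\ge2k)+o(\mathcal E(n)).
\end{equation}

Write $Ez^\nu=\e^{s(z-1)}\sum_{i\ge0}g_i(x)z^i$. By \eqref{eq-mertens} and Cauchy's
estimate, $g_i(x)\ll2^{-i}$ uniformly, and $g_i(x)$ tends to the $i$th Taylor
coefficient of $G$. If $Z$ is a Poisson variable of mean $s$, then
$$
\mu(\nu<k)=\sum_{i\ge0}g_i(x)\PP(Z<k-i),\qquad
\mu(\nu\ge2k)=\sum_{i\ge0}g_i(x)\PP(Z\ge2k-i).
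$$
The ratio $\PP(Z<k-i)/\PP(Z<k)$ is at most $1$ and tends to $\alpha^i$. The ratio
$\PP(Z\ge2k-i)/\PP(Z\ge2k)$ tends to $\beta^i$. It is also $O((3/2)^i)$, because
$\Pi_{j-1}/\Pi_j=j/s\le3/2$ for $j\le2k$. By dominated convergence,
\eqref{eq-poisson} and \eqref{eq-balance},
$$
\mu(\nu<k)\sim G(\alpha)\PP(Z<k)\sim2b\kappa\,\mathcal E(n),\qquad
\mu(\nu\ge2k)\sim G(\beta)\PP(Z\ge2k)\sim a\kappa\,\mathcal E(n).
$$
Since $a+2b=1$, Theorem~\ref{thm-lower} follows from \eqref{eq-constr}.

\end{document}
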